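\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\LL}{\mathcal L}
\newcommand{\A}{\mathcal A}
\newcommand{\Ot}{\widetilde O}
\newcommand{\nd}{\mathfrak n}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Res}{Res}

\newtheorem{defi}{Definition}[section]
\newtheorem{prop}[defi]{Proposition}
\newtheorem{thm}[defi]{Theorem}
\theoremstyle{definition}
\newtheorem{nota}[defi]{Remark}
\newtheorem{algor}[defi]{Algorithm}
\newtheorem{ejplo}[defi]{Example}

\begin{document}

\title{Fast Hamburger-Noether expressions of plane curves
and computation of Riemann-Roch spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $f(x,y)=0$ be a plane curve over a perfect field, of degree $m$ in $x$ and separable of degree $n$ in $y$. Let $G=G^+-G^-$ be a rational divisor on its normalization, with support of degree $s$. We compute a basis of $\LL(G)$, in compressed form, deterministically with
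$\Ot(n^{\omega-1}(mn+s)+\deg G^++n\deg G^-)$
field operations, $\omega$ being the exponent of matrix multiplication. Nothing is assumed about the singularities, the characteristic, the size of the field or the support of $G$, and no irreducible factorization is used. The Weierstrass semigroup at a rational branch is computed with $\Ot(n^\omega m)$ operations. As an application, generator matrices of long Algebraic Geometry codes are obtained in time softly linear in their size.

{\bf MSC2020}: 14Q05 -- 68W30 -- 94B27
\end{abstract}

\section{Introduction}

To write down an Algebraic Geometry code (AG code) one needs a basis of a Riemann-Roch space $\LL(G)$. To decode a one-point code by majority voting one also needs a Weierstrass semigroup and functions attaining its elements. Campillo and Farr\'an \cite[Theorems 4.4 and 5.3]{CF} solved both problems for an arbitrary singular plane model in any characteristic, by combining Hamburger-Noether expansions with the Brill-Noether method. Their algorithms factor polynomials, and no bound is given for their cost.

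Later work has concentrated on the cost. For a curve of degree $d$, it is usually expressed as a power of the input size $d^2+\deg G^+$. Let $\omega\geq2$ be a feasible exponent for matrix multiplication; one may take $\omega<2.38$. Le Gluher and Spaenlehauer \cite{LGS} reached the exponent $\omega$ for nodal curves. Abelard, Couvreur and Lecerf reached $(\omega+1)/2$, first for nodal curves \cite{ACL1} and then for ordinary singularities \cite{ACL2}. For arbitrary singularities, the exponent $\omega$ was obtained in \cite{ABCL} for smooth divisors in characteristic zero, and a subquadratic bound in zero or large characteristic was announced in \cite{Lec}. All these algorithms are randomized.

The arithmetic method of Hess \cite{Hess} applies to all curves, and Darkaoui and Weimann \cite{DW} have given a fast deterministic version. Two obstacles lie on this route. First, over a denominator in $\F[x]$, a reduced basis may have on the order of $d^2(d^2+\deg G^+)$ coefficients. Second, the bound of Poteaux and Weimann \cite{PW24} for integral bases grows from about $d^3$ to about $d^4$ in small characteristic, which is the case that matters most for codes.

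Our purpose is to reach the exponent known for ordinary curves in the full generality of \cite{CF}, and to do so deterministically. For a curve of degrees $m$ in $x$ and $n$ in $y$, and a divisor whose support has degree $s$, Theorem \ref{main} computes a basis of $\LL(G)$ with
$$\Ot\bigl(n^{\omega-1}(mn+s)+\deg G^++n\deg G^-\bigr)$$
operations, where $\Ot$ hides logarithmic factors. For every plane curve of degree $d$ this gives
$$\Ot\bigl(d^{\omega-1}(d^2+\deg G^+)\bigr)\subseteq\Ot\bigl((d^2+\deg G^+)^{(\omega+1)/2}\bigr).$$
To our knowledge, no exponent below $2$ was known for all curves, even with randomization. Moreover, the multiplicities of $G$ cost no more than their contribution to the size of the output. For a rational branch $P$, the space $\LL(lP)$ takes $\Ot(d^{\omega+1}+l)$ operations and the Weierstrass semigroup at $P$ takes $\Ot(d^{\omega+1})$. We do not prove these bounds with $2$ in place of $\omega$ (see Remark \ref{limits}).

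The proof has three parts. In section {\bf 2} we compute Hamburger-Noether expressions of all the singularities with $\Ot(n^2m)$ operations, whether or not the ramification is wild. In section {\bf 3} we turn them into congruences over $\F[x]$ and recall the duality which will replace the residual divisor of the Brill-Noether method. In section {\bf 4} we solve the congruences, using bivariate denominators and Popov bases as in \cite{ACL1,ACL2}, and we remove the multiplicities by doubling and reduction, an idea used in \cite{Hess}. Weierstrass semigroups are treated in section {\bf 5}, and codes in section {\bf 6}.

\section{Fast Hamburger-Noether expressions of plane curve singularities}

Let $\F$ be a perfect field of characteristic $p\geq0$. Let $f=\sum_{j=0}^nf_j(x)y^j$ be an absolutely irreducible polynomial over $\F$, of degrees $m\geq1$ in $x$ and $n\geq1$ in $y$. We assume $f_y\neq0$, exchanging the variables if necessary. Let $\chi$ be the closure of $f=0$ in $\PP^1\times\PP^1$, and let $\tilde\chi$ be its normalization, of genus $g$. A {\em branch} is a point of $\tilde\chi$ over $\overline\F$. A rational divisor $E$ is a Galois invariant sum $\sum E_PP$ of branches. The pole divisors of $x$ and $y$ are $D_x$ and $D_y$, of degrees $n$ and $m$.

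All our algorithms are deterministic. We count arithmetic operations and zero tests in $\F$, and a $p$-th root is counted as $p$ operations. We assume that distinct elements of $\F$ can be listed as needed; finite fields which are too small for this are dealt with in section {\bf 4}.

For univariate polynomials, the following take softly linear time \cite{GG}: products, division, gcd, resultants, Taylor shifts, simultaneous remainders, Chinese remaindering and squarefree decomposition. (The last one needs $O(c/p)$ roots in degree $c$.) Two $n\times n$ polynomial matrices of degree $b\geq1$ are multiplied with $\Ot(n^\omega b)$ operations. We also use the theorem of Kinoshita and Li \cite[Theorem 1]{KL}: {\em over any commutative ring, two polynomials of degree less than $c$ can be composed modulo $t^c$ with $\Ot(c)$ ring operations.}

The next two tools are due to van der Hoeven and Lecerf \cite{HL17,HL20}. We prove them in the form we need, which covers small characteristic and $p$-th roots.

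\begin{prop}\label{tools}
Let $K$ be a perfect field, let $\mu\in K[z]$ be monic and separable of degree $\delta$, and put $B=K[z]/(\mu)$.
\begin{description}
\item[(a)] The isomorphism $K[x]/(\mu^c)\to B[X]/(X^c)$, $x\mapsto z+X$, and its inverse can be applied with $\Ot(\delta c)$ operations.
\item[(b)] Consider an algorithm with input in $B$, which may also consult stored elements of $K$. For a root $\zeta$ of $\mu$, let $\tau(\zeta)$ be the length of the input plus the cost of the run in the field $K(\zeta)$. With $\Ot(\sum_\zeta\tau(\zeta))$ operations in $K$ one finds a decomposition $\mu=\prod\mu_i$ such that the run takes the same decisions at all the roots of $\mu_i$, together with the output modulo each $\mu_i$.
\end{description}
\end{prop}

\begin{proof}
(a) The image of $u$ is $\sum_i(\partial_iu)(z)X^i$, where the $\partial_i$ are the Hasse derivatives. Let $c\geq2$. If $p=0$, put $j=\lfloor c/2\rfloor$. Otherwise let $q$ be the largest power of $p$ less than $c$, and let $j$ be a multiple of $q$ with $0<j<c$ which is nearest to $c/2$.

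We have $\partial_i\partial_j=\binom{i+j}j\partial_{i+j}$, and by Lucas's theorem this binomial coefficient is non-zero for $i<c-j$. So it suffices to treat $u$ modulo $\mu^j$ and $\partial_ju$ modulo $\mu^{c-j}$. Two successive splittings multiply $c$ by at most $3/4$, whence the bound.

For the inverse, find the preimage modulo $\mu^{\lceil c/2\rceil}$, subtract its image, divide by the image of $\mu^{\lceil c/2\rceil}$, and find the preimage of the quotient.

(b) Fix a bound $\tau$, at least the input length, and perform the run in $B$ until its cost reaches $\tau$. A zero test splits the modulus in two by a gcd. We continue with the factor of larger degree and postpone the other. The postponed factors have degree at most $\delta/2$, and we start again on each of them. After $O(\log\delta)$ rounds and $\Ot(\tau\delta)$ operations all the roots have been treated. We then double $\tau$ for the factors whose run has not finished. The last bound used for $\zeta$ is less than $2\tau(\zeta)$.

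It remains to extract $p$-th roots in $B$. Put $\Lambda(\sum c_iz^i)=\sum c_{pi+p-1}^{1/p}z^i$. The Cartier operator sends $u\,d\mu/\mu$ to $\Lambda(u\mu'\mu^{p-1})\,dz/\mu$, and it takes $p$-th roots of residues. Hence $u^{1/p}=\Lambda(u\mu'\mu^{p-1})/\mu'$ in $B$. This costs $\Ot(p\delta)$ operations, as required.
\end{proof}

At a geometric point $Q=(x_0,y_0)$ of $\chi$ we use the coordinate $X=x-x_0$, or $X=1/x$ if $x_0=\infty$, and likewise $Y$. Polynomials always come with a formal bidegree $(b,r)$. The local equation $u_Q(X,Y)$ of such a polynomial $u$ is obtained by dividing it by $x^b$ if $x_0=\infty$ and by $y^r$ if $y_0=\infty$. If $f\nmid u$, the orders of the local equations are the coefficients of the effective divisor
$$Z(u)=(u)+bD_x+rD_y,\qquad\deg Z(u)=bn+rm.$$
For a branch $P$ centred at $Q$ put
$$\kappa_P=\ord_P(\partial f_Q/\partial Y),\qquad d_P=\kappa_P-\ord_P(dX).$$
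By the Dedekind formula (see \cite[section 4]{CF}), $\A=\sum d_PP$ is the adjunction divisor of $\chi$. In particular $d_P\geq0$. Giving $f_y$ the bidegree $(m,n-1)$, we get
\begin{equation}\label{kappa}
Z(f_y)=\sum_P\kappa_PP+D_y\geq\A+D_y,\qquad\sum_P\kappa_P\leq2mn,\qquad\ord_PX\leq\kappa_P+1.
\end{equation}

We separate the branches at $Q$ by substitutions
\begin{equation}\label{subst}
(t,w)\longmapsto\bigl(t^\alpha(w+\xi)^{\alpha'},\;t^\beta(w+\xi)^{\beta'}\bigr),\qquad\alpha\beta'-\beta\alpha'=1,\quad0\leq\alpha'<\alpha.
\end{equation}
Here $\alpha\geq\beta\geq1$ are coprime, $\xi\in\overline\F$, and $\xi\neq0$ if $\alpha>1$. For $\alpha=1$ the substitution is $(t,t(w+\xi))$. A run of $k$ of these composes to $(t,A(t)+t^kw)$ with $\deg A\leq k$, which is a line of a Hamburger-Noether expansion. For $\alpha>1$ it is a toric substitution. It resembles that of Duval \cite{Duv}, but it is birational and therefore works in every characteristic.

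\begin{defi}
To a sequence of triples $(\alpha,\beta,\xi)$ we attach the composite $\Phi(t,w)$ of the substitutions \eqref{subst}. We write
$$f_Q\circ\Phi=t^M\varphi(t,w),\qquad t\nmid\varphi,$$
and we call $\nu=\ord_w\varphi(0,w)$ the {\bf width} of the sequence. The {\bf tree} of $Q$ has the empty sequence as its root. A node of width $1$ is a leaf. The children of a node of width at least $2$ are those of its extensions by one triple which have positive width.
\end{defi}

Near the origin and outside $t=0$, the map $\Phi$ is an open immersion. So at a node, the germ $\varphi=0$ is reduced and belongs to a birational model of $\chi$. Its branches are said to {\em pass through} the node. We have $\nu=\sum\ord_Pt$, summed over these branches, and we put $\kappa=\sum\kappa_P$ over the same branches. The root has width at most $n$.

By induction, $X\circ\Phi$ and the Jacobian of $\Phi$ equal $t^e$ and $t^J$ times units at the origin. At the root $(e,J)=(1,0)$, and for a child
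$$e'=\alpha e,\qquad J'=\alpha J+\alpha+\beta-1.$$

\begin{prop}\label{tree}
\begin{description}
\item[(a)] The branches through a node which is not a leaf are partitioned among its children, and $\sum\alpha\nu'=\nu$. Each child has $M'=\alpha M+\rho$ with $\rho\geq\max\{2\beta,\nu'\}$, and $\rho\leq\nu$ if $\alpha=1$.
\item[(b)] Every node satisfies $\nu M\leq2\kappa$.
\item[(c)] The tree is finite, and its leaves correspond to the branches $P$ centred at $Q$. At a leaf, $t$ is a uniformizer at $P$ and $d_P=M-J$.
\end{description}
\end{prop}

\begin{proof}
(a) A branch with $\ord w\geq\ord t$ passes to the child $(1,1,\xi)$, where $\xi$ is the value of $w/t$. Otherwise it passes to $(\alpha,\beta,\xi)$, where $\alpha/\beta=\ord t/\ord w$ and $\xi$ is the value of $w^\alpha/t^\beta$. The order of $t$ gets divided by $\alpha$. This gives the partition and the formula for $\nu$.

Write $\varphi=\sum\varphi_{ij}t^iw^j$ and let $\rho$ be the minimum of $\alpha i+\beta j$ over its terms. The children of type $(\alpha,\beta)$ are given by the roots $\xi$, non-zero if $\alpha>1$, of
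\begin{equation}\label{edge}
\psi(z)=\sum_{\alpha i+\beta j=\rho}\varphi_{ij}z^{\alpha'i+\beta'j},
\end{equation}
and their widths are the multiplicities of these roots. Along the edge, the exponent of $z$ grows by $1$ when $j$ grows by $\alpha$. Hence $\rho\geq\alpha\beta\nu'$, which settles the case $\alpha>1$.

If $\alpha=1$, then $\rho$ is the multiplicity of $\varphi$, so $\rho\leq\nu$. Moreover $\rho\geq2$. Indeed, if $\rho=1$ and $\nu\geq2$, the linear part of $\varphi$ is a multiple of $t$ and $\psi$ is constant.

(b) We first check that $2J\leq M+2e-2$. This holds at the root, and for a child
$$2J'\leq\alpha(M+2e-2)+2\alpha+2\beta-2=\alpha M+2\beta+2e'-2\leq M'+2e'-2.$$
By the chain rule, the product of $(\partial f_Q/\partial Y)\circ\Phi$ with the Jacobian equals
$$X_t\,(t^M\varphi)_w-X_w\,(t^M\varphi)_t,$$
which is divisible by $t^{M+e-1}$. So every branch through the node has
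$$\kappa_P\geq(M+e-1-J)\ord_Pt\geq\tfrac12M\ord_Pt.$$
Summing over these branches gives (b).

(c) Since $M$ increases strictly, (b) bounds the depth. At a leaf $\varphi_w(0,0)\neq0$, so there is one branch and $t$ is a uniformizer. On $\varphi=0$, the identity used in (b) shows that $dX/(\partial f_Q/\partial Y)$ is a unit times $t^{J-M}dt$.
\end{proof}

The edges of the Newton polygon which occur in \eqref{edge} lie in the region $i+j\leq\nu$, and on them $i$ is at most the multiplicity of $\varphi$. To {\em read} a node means to find these edges and the squarefree decompositions of their polynomials $\psi$. Given the terms with $i+j\leq\nu$, this costs $\Ot(\nu^2)$ operations.

The polynomials $\varphi$ are too large to be carried along the tree. We recompute small parts of them from $f_Q$ instead.

\begin{prop}\label{eval}
Let a node be defined over a field $K$, let $R$ be a commutative $K$-algebra and let $W\in R[t]$. Let $u\in K[X,Y]$ have degree $O(n)$ in $Y$. Then $\Phi(t,W)$ and $u(\Phi(t,W))$ can be computed modulo $t^c$ from $u\bmod X^c$, with $\Ot(nc)$ operations in $R$.
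\end{prop}

\begin{proof}
A triple with $\alpha>1$ at least halves the width. So $\Phi$ consists of at most $\log_2n$ such substitutions, separated by maps $(t,A(t)+t^kw)$. We apply them from the innermost one outwards. The first coordinate always lies in $tR[t]$, so each of them takes a few powers and at most one composition modulo $t^c$. Finally, $u=\sum u_j(X)Y^j$ takes $O(n)$ compositions and products.
\end{proof}

We can now compute the tree. We divide and conquer on the precision, as in the root finding of Alekhnovich \cite{Ale}, and we restart whenever the width is halved. A different halving strategy is used for Puiseux series in \cite{PW21}. A {\em batch} over $K$ is a sequence of triples with coefficients in $K[z]/(\mu)$, with $\mu$ separable, such that the roots of $\mu$ give distinct nodes.

\begin{prop}\label{local}
Let $Q$ be rational over a finite extension $K$ of $\F$, and let $\kappa_Q$ be the value of $\kappa$ at the root. The leaves of the tree of $Q$ can be computed, in batches, with $\Ot(n(\kappa_Q+1))$ operations in $K$. The polynomial $f_Q$ is used only modulo $X^{O(\kappa_Q+1)}$.
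\end{prop}

\begin{proof}
The multiplicity of $Q$ is at most $\kappa_Q+1$. So we can read the root within the bound, doubling the precision in $X$ until the multiplicity is found.

Let $\nd_0$ be a node other than the root, of width $\nu\geq2$. Let $\nd_0,\nd_1,\ldots$ be the maximal chain of successive children of width greater than $\nu/2$. By Proposition \ref{tree}(a) it is unique, and all its steps have $\alpha=1$. The {\em task} of $\nd_0$ is to read all the nodes of this chain. We claim that it costs $\Ot(n\kappa(\nd_0))$ operations in the field of $\nd_0$.

Let $M_k$ and $\varphi_k$ belong to $\nd_k$. Proposition \ref{tree} gives
\begin{equation}\label{chain}
\nu\leq M_0,\qquad k\nu/2\leq M_k-M_0\leq k\nu,\qquad\nu M_k\leq4\kappa(\nd_0).
\end{equation}
We apply Proposition \ref{eval} with $W=w$, over the ring of polynomials in $w$ modulo $w^{2\nu+1}$. Taking $c=M_0+\nu+1$, we read $\nd_0$ with $\Ot(n\nu M_0)$ operations.

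Suppose now that $\nd_k$ is known, where $k$ is a power of $2$. We have
$$\varphi_k=t^{M_0-M_k}\varphi_0(t,A(t)+t^kw),$$
so the coefficient of $w^j$ in $\varphi_k$ is divisible by $t^{k(j-\nu)}$ for $j\geq\nu$. Hence $\varphi_k\bmod t^{k\nu+1}$ has degree at most $2\nu$ in $w$. Taking $c=M_k+k\nu+1=O(M_k)$, we obtain this truncation with $\Ot(n\nu M_k)$ operations.

Each step of the chain loses at most $\nu$ in precision. So the truncation suffices to read $\nd_k,\ldots,\nd_{2k-1}$, or to reach the end of the chain. We do this recursively. Read the first $k/2$ nodes at precision $k\nu/2+1$. Apply their composite substitution, which is a Taylor shift and a scaling in $w$, and remove the power of $t$. Then read the other $k/2$ nodes. The total cost is $\Ot(k\nu^2)\subseteq\Ot(\nu M_k)$. Doubling $k$ and using \eqref{chain} proves the claim.

We start a task at every child of the root, and at every child of a node of a chain which lies off that chain, unless it is a leaf. Along a branch, the widths of successive tasks are at least halved. So each $\kappa_P$ is charged $O(\log n)$ times.

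It remains to work over $K$. We run the tasks on batches by Proposition \ref{tools}(b). The new children come as the roots of squarefree factors $\psi_0$ of the polynomials \eqref{edge}. They form algebras $K[z,T]/(\mu,\psi_0)$, for which we need a single generator.

Let $\delta$ be the dimension of such an algebra, and let $M$ be the common value at its $\delta$ nodes. These nodes carry disjoint non-empty sets of branches. So $\delta$ is at most the multiplicity of $Q$, which is at most $\min\{n,M\}$. For $\lambda\in\F$, the characteristic polynomial of $T+\lambda z$ is interpolated from $\delta+1$ resultants with $\Ot(\delta^2)$ operations. Its coefficients have degree at most $\delta$ in $\lambda$. Thus $\Ot(\delta^3)$ operations give it for $\delta^2$ values of $\lambda$, and for one of them it is separable.

Linear algebra then rewrites the at most $M$ coefficients $\xi$ in the new generator. The whole conversion costs $\Ot(\delta^3+\delta^2M)\subseteq\Ot(n\delta M)$. By Proposition \ref{tree}(b), this is $\Ot(n\kappa)$ for each of the $\delta$ nodes.
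\end{proof}

\begin{ejplo}
Take $f=x^{10}+x^3y^7+y^9+y^2$ over $\F_2$ at the origin, the singularity of \cite[Example 2.4]{CF}. The tree is a path. It starts with $22$ triples $(1,1,\xi)$, which compose to $(t,t^5+t^{19}+t^{22}w)$ and give $M=44$, $J=22$ and $\varphi=t+w^2+\cdots$. The triple $(2,1,1)$ then leads to the leaf, where $M=90$ and $J=46$. Thus $d_P=44$, while $\kappa_P=66$.
\end{ejplo}

As in \cite{CF}, a branch will be specified by its centre and its expansion.

\begin{defi}
A {\bf packet} consists of algebras $B_i=B_{i-1}[z_i]/(\mu_i)$ for $i=1,2,3$, with $B_0=\F$ and $\mu_i$ monic and separable, and of a sequence of triples with coefficients in $B_3$. We require that the homomorphisms $B_3\to\overline\F$ give distinct leaves of the trees at the centres $(z_1,z_2)$. Either coordinate of the centre may instead be declared infinite, its polynomial $\mu_i$ being then linear.

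A {\bf list} is a family of packets without common branches, whose polynomials $\mu_1$ for finite $x$ are pairwise equal or coprime. Its size is the number of its branches. A divisor is given by a list with an integer attached to each packet.
\end{defi}

For instance, one may take one packet for each closed point of the support of a divisor, with $B_3$ its residue field. If $\partial f_Q/\partial Y$ does not vanish at the centre, the sequence is empty and the packet is just the point.

We compute with lists by three nested applications of Proposition \ref{tools}(b). All the packets with the same $\mu_1$ are treated in one run, so that the result is again a list, possibly refined.

The local equations of a polynomial of bidegree $(b,O(n))$ are supplied as follows. We reduce its coefficients simultaneously modulo the polynomials $\mu_1^c$ and apply Proposition \ref{tools}(a). The shift $y=y_0+Y$ is made at each centre, to the precision needed there. If the precision is not known in advance, we try $c=1,2,4,\ldots$ and repeat only the runs which ask for more. This gives the following rule.

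\begin{description}
\item[$(\star)$] Suppose that each centre, or each branch, is treated with $\Ot(nc)$ operations in its own field, using modulo $X^c$ the local equations of a bounded number of such polynomials. Here $c\geq1$ may depend on the centre or branch. Then the total cost is $\Ot(n(b+\sum c))$ operations in $\F$.
\end{description}

\begin{thm}\label{zeros}
Let $u$ have bidegree $(b,O(n))$, with $f\nmid u$. A list of the support of $Z(uf_y)$ can be computed with $\Ot(n^2(m+b))$ operations. In particular, $\Ot(n^2m)$ operations give all the branches at the singular points of $\chi$, and the divisor $\A$.
\end{thm}

\begin{proof}
The resultant $\Res_y(f,uf_y)$, taken with the formal degrees, has formal degree $O(n(m+b))$. It is computed within the bound by evaluation and interpolation. Its multiplicity at $x_0\in\PP^1$ is the sum of the coefficients of $Z(uf_y)$ above $x_0$. This bounds both $\sum\kappa_Q$ and the number of centres $Q$ to be treated above $x_0$.

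The squarefree decomposition of the resultant gives the polynomials $\mu_1$. The squarefree part of the gcd of the binary forms $f$ and $uf_y$ above $x_0$ gives the centres. Now apply Proposition \ref{local} and $(\star)$.
\end{proof}

\section{Adjunction, duality and congruences via Hamburger-Noether expressions}

We first recall some classical facts, in a form which does not require $f$ to be monic. The differential $\eta=dx/f_y$ has the divisor
$$(\eta)=(m-2)D_x+(n-2)D_y-\A,$$
as one sees in the four charts. Let $V_b$ be the space of polynomials of bidegree $(b,n-1)$, with $V_b=0$ for $b<0$. We identify its elements with functions on $\tilde\chi$, and also with row vectors in $\F[x]^n$. Write
$$\frac{f(x,T)}{T-y}=\sum_{j<n}\theta_jT^j,\qquad\theta_j=\sum_{i>j}f_iy^{i-j-1}=-\sum_{i\leq j}f_iy^{i-j-1}.$$
By Euler's formula, $(\theta_j)$ is the dual basis of $(y^j)$ for the pairing $\langle u,v\rangle=\Tr(uv/f_y)$ of $\F(\chi)$ over $\F(x)$.

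\begin{prop}\label{poly}
For every $b$ one has $\LL(bD_x+(n-1)D_y-\A)\subseteq V_b$.
\end{prop}

\begin{proof}
We use the first expression of $\theta_j$ where $y$ is finite, and the second at the poles of $y$. This shows that $\theta_j\in\LL(mD_x-D_y)$. So for $u$ in the left-hand side, $(u\theta_j\eta)\geq-(b+2)D_x$. The trace $\langle u,\theta_j\rangle\,dx$ therefore has no finite pole, and a pole of order at most $b+2$ at infinity. Hence the coefficient $\langle u,\theta_j\rangle$ of $y^j$ in $u$ is a polynomial of degree at most $b$.
\end{proof}

\begin{defi}
A {\bf split basis} of a divisor $E$ consists of functions $u_1,\ldots,u_n$ and integers $a_1,\ldots,a_n$, called its indices, such that for every integer $r$
$$\{x^ju_i\;|\;1\leq i\leq n,\ 0\leq j\leq a_i+r\}$$
is a basis of $\LL(E+rD_x)$. A {\bf presentation} of $E$ is a split basis written as $u_i=h_i/h_0$, with $h_0\in V_b$ and $h_i\in V_{b-a_i}$ for some $b$.
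\end{defi}

These are the reduced bases of Dedekind and Weber (see \cite{Hess}). A split basis is the same as an isomorphism of $\bigoplus\mathcal O_{\PP^1}(a_i)$ with the direct image of $\mathcal O(E)$ under $x$. In other words, the $u_i$ form a basis of this direct image at the finite places, and the $x^{a_i}u_i$ form one at infinity.

\begin{prop}\label{dual}
Let $(u_i,a_i)$ be a split basis of $E$.
\begin{description}
\item[(a)] The dual basis $(u_i^*)$ is a split basis of $(\eta)-E$, with indices $-a_i-2$.
\item[(b)] One has $\frac1n\deg E-2m\leq a_i\leq\frac1n\deg E$.
\item[(c)] For a presentation, $E=Z(h_0)-\min_{i\geq1}Z(h_i)$.
\end{description}
\end{prop}

\begin{proof}
(a) We use the description of the complementary module by the different \cite[section 3.4]{Sti}. Above a place of $\F(x)$, a function $v$ is a section of $\mathcal O((\eta)-E)$ exactly when $\langle u,v\rangle\,dx$ is regular for all the sections $u$ of $\mathcal O(E)$. Since $dx$ has a double pole at infinity, the local bases are $(u_i^*)$ at the finite places and $(x^{-a_i-2}u_i^*)$ at infinity.

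(b) The upper bound holds because $0\neq u_i\in\LL(E-a_iD_x)$. The lower bound follows by applying the upper bound to (a), since $\deg(\eta)\leq2mn-2n$.

(c) The divisors $E+Z(h_i)-Z(h_0)=E+(u_i)-a_iD_x$ are effective. They have no common point, because local bases of the direct image generate $\mathcal O(E)$.
\end{proof}

We now translate the conditions $Z(u)\geq\sum c_PP$ into linear algebra over $\F[x]$. At the leaf of $P$ the coordinate $X$ has order $e$. So for $u\in V_b$ there is a unique expansion $u_Q=\sum_{i<e}v_i(X)t^i$ with power series $v_i$, and
$$Z(u)_P=\min_i\,(e\ord_Xv_i+i).$$
The {\em $c$-jet} of $u$ at $P$ is the family of the $v_i$ modulo $X^{\lceil(c-i)/e\rceil}$. It has $c$ coefficients, and it vanishes if and only if $Z(u)_P\geq c$.

\begin{prop}\label{jets}
Let a list be given, with integers $c_P\geq0$ attached to its packets. Put $\sigma=mn+\sum_P(c_P+1)$.
\begin{description}
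\item[(a)] For $u$ of bidegree $(b,O(n))$ with $f\nmid u$, the numbers $Z(u)_P$ and $d_P$ on the list can be computed with $\Ot(n(nb+\sigma))$ operations.
\item[(b)] With $\Ot(n\sigma)$ operations one finds at most $n$ congruences $uC_j\equiv0\pmod{q_j}$, where $C_j$ is a column over $\F[x]$, and at most $n$ congruences on $x^{-b}u$ modulo powers of $1/x$. Their moduli have total degree $\sum c_P$. A non-zero $u\in V_b$ satisfies them if and only if $Z(u)\geq\sum c_PP$.
\item[(c)] The $c_P$-jets of $n$ polynomials, each lying in some $V_{b'}$ with $b'\leq b$, can be computed with $\Ot(n^{\omega-1}(nb+\sigma))$ operations.
\end{description}
\end{prop}

\begin{proof}
We work first in the field $K$ of one branch $P$, and we use Proposition \ref{eval} over $K[\varepsilon]/(\varepsilon^2)$. The integer $M$ is the order of $(f_Q\circ\Phi)_w(t,0)$, and it is found by doubling the precision. This gives $d_P=M-J$. Newton iteration on $\varphi(t,w)=0$ then gives the parametrization $X(t),Y(t)$ modulo $t^c$ with $\Ot(n(c+M))$ operations.

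Substituting the parametrization in $u_Q$ and doubling $c$, we find $Z(u)_P$. Since $M\leq2\kappa_P$, part (a) follows from \eqref{kappa} and $(\star)$.

(b) Put $r=\lceil c_P/e\rceil$. Passing from series $v_i\bmod X^r$ to $\sum v_i(X(t))t^i\bmod t^{er}$ takes $e$ compositions. The inverse map is computed by halving $r$: find the $v_i$ modulo $X^{\lceil r/2\rceil}$, subtract their contribution, divide by $X(t)^{\lceil r/2\rceil}$ and continue. It costs $\Ot(e^2r)\subseteq\Ot(n(c_P+e))$ operations.

We apply the inverse map only to $t^e$ and to $Y(t)$. The first result presents $K[t]/(t^{er})$ as an extension of $K[X]/(X^r)$ by a monic polynomial of degree $e$. In this form products take softly linear time. So we obtain the jets of all the $Y^j$ with $j<n$ in $\Ot(n(c_P+\kappa_P+1))$ operations. These $Y^j$ are the local equations of $1,y,\ldots,y^{n-1}$, possibly in reverse order, and the jet is linear over $\F[X]$. By $(\star)$ the total cost is $\Ot(n\sigma)$.

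For a packet with finite $x$, take coordinates in a basis of $B_3$ over $B_1$. By Proposition \ref{tools}(a), its jets become $e\,[B_3:B_1]$ linear forms on $\F[x]^n$, each with values modulo a power of $\mu_1$. The ramification indices in a fibre add up to $n$, so each $\mu_1$ carries at most $n$ forms. Chinese remaindering merges the $j$-th forms of the different $\mu_1$ into one form $uC_j\bmod q_j$. The fibre at infinity is treated in the same way with $X=1/x$.

(c) Cut the columns $C_j$ into slices of degree less than $\lceil\sigma/n\rceil$. There are $O(n)$ slices, so one product of polynomial matrices gives all the values $uC_j\bmod q_j$. The same applies at infinity. The jets are recovered by undoing the conversions made in (b).
\end{proof}

\section{Computing presentations of $\LL(G)$}

The congruences will be solved by the following theorem of Neiger \cite[Theorem 1.4]{Nei}. Given integers $a_1,\ldots,a_n$, put $|\lambda|=\max_i(\deg\lambda_i-a_i)$ for $\lambda\in\F[x]^n$. {\em For a system of $O(n)$ linear congruences on $\lambda$ whose moduli have total degree $\sigma$, the shifted Popov basis $U$ of the module of solutions can be computed deterministically with $\Ot(n^{\omega-1}(\sigma+n))$ operations.} We use three standard properties of this basis.

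\begin{description}
\item[(P1)] Its rows $U_k$ satisfy $|\sum\lambda'_kU_k|=\max_k(\deg\lambda'_k+|U_k|)$.
\item[(P2)] Its column degrees $\delta_i$ have sum at most $\sigma$.
\item[(P3)] Division by $U$ reduces any $\lambda$ to a vector with entries of degree less than $\delta_i$, without increasing $|\lambda|$.
\end{description}

Let $G=G^+-G^-$ be a rational divisor, with $G^+$ and $G^-$ effective and disjoint. Let $s$ be the number of branches in its support, and put $N=\deg G^++\deg G^-$. The Brill-Noether method finds one adjoint through $G^+$ and then studies its residual divisor. We compute all the adjoints through $G^+$ and dualize them.

\begin{algor}\label{alg}
$\;$
\begin{description}
\item[(1)] Compute $\A+D_y$. Choose $x_0\in\F$ which is not the value of $x$ at a point of $\A+D_y$ or of $G$, and take $1/(x-x_0)$ as the new coordinate $x$.
\item[(2)] Compute the Popov basis $B$, with zero shift, for the conditions $Z(u)\geq\A+D_y+G^+$. Let $b_1,\ldots,b_n$ be its row degrees, and put $a_i=b_i-m$.
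\item[(3)] Put $b=b_1$ and let $h_0\in V_b$ be the first row of $B$.
\item[(4)] Compute $H=(B^{\mathsf T})^{-1}\Delta$, where $\Delta$ is the Bezout matrix given by
$$\frac{f(x,T)h_0(x,y)-f(x,y)h_0(x,T)}{T-y}=\sum_{j,k<n}\Delta_{jk}(x)T^jy^k.$$
\item[(5)] Compute the Popov basis $U$, for the integers $a_i$, of the vectors $\lambda$ such that $Z(\lambda H)_P\geq Z(h_0)_P+G^-_P$ at all the points $P$ of $G^-$.
\item[(6)] Return $h_0$ and the rows $h_1,\ldots,h_n$ of $UH$, with the indices $-|U_k|$, in the original coordinate.
\end{description}
\end{algor}

\begin{prop}\label{basic}
Algorithm \ref{alg} computes a presentation of $G$ with $\Ot(n^{\omega-1}(mn+N))$ operations. Its polynomials have degree $O(m+N/n)$ in $x$. With the changes described in the proof, this also holds over a finite field of any size.
\end{prop}

\begin{proof}
Step (1) uses Theorem \ref{zeros} and Proposition \ref{jets}(a); note that $D_y=Z(1)$ for the bidegree $(0,1)$. The change of coordinate acts linearly on the polynomials of given formal degree, and it is computed by Taylor shifts and reversals. It preserves $Z$, $\A$ and $D_y$. It takes presentations to presentations with the same indices. It also takes the congruences of Proposition \ref{jets}, which we always compute in the original coordinate, to congruences of the same degrees. So we may assume that $D_x$ is disjoint from $\A+D_y$ and from $G$. All the congruences are then at finite places.

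In step (2) we impose two systems. One expresses $Z(u)\geq\A+D_y$. The other has $c_P=d_P+(D_y)_P+G^+_P$ on the list of $G^+$. Together they have $O(n)$ congruences, of total degree $O(mn+N)$. Put
$$E=(n-2)D_y-\A-G^+=(\eta)-G^+-(m-2)D_x.$$
By Proposition \ref{poly}, the solutions of degree at most $r$ form exactly $\LL(E+rD_x)$. By (P1), the rows of $B$ are a split basis of $E$ with indices $-b_i$. Since $\deg E\geq-mn-\deg G^+$, Proposition \ref{dual}(b) gives $b_i\leq3m+\frac1n\deg G^+$.

By Proposition \ref{dual}(a), the dual basis
$$u_i=\sum_j((B^{\mathsf T})^{-1})_{ij}\,\theta_j$$
is a split basis of $G^++(m-2)D_x$ with indices $b_i-2$. Hence it is a split basis of $G^+$ with indices $a_i$. As $h_0\in\LL(E+bD_x)$, we have
$$h_0u_i\in\LL\bigl((b-a_i)D_x+(n-2)D_y-\A\bigr)\subseteq V_{b-a_i}.$$
On the curve, the $j$-th row of $\Delta$ is $h_0\theta_j$. So the rows of $H$ are the polynomials $h_0u_i$.

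The matrix $\Delta$ has degree at most $m+b$ and takes $O(n^2)$ products. The matrix $\mathrm{diag}(x^{-b_i})B$ is invertible over $\F[[1/x]]$. Inverting it to precision $m+b+1$ by Newton iteration gives $H$ with $\Ot(n^\omega(m+b))$ operations.

A function $\sum\lambda_iu_i$ of $\LL(G^++rD_x)$ lies in $\LL(G+rD_x)$ exactly when $\lambda$ satisfies the conditions of step (5). By (P1), step (6) returns a presentation of $G$. These conditions have total degree at most $\deg Z(h_0)+N=O(mn+N)$. Their columns are $HC_j\bmod q_j$, computed as in Proposition \ref{jets}(c). By Proposition \ref{dual}(b), the entries of $U$ have degree at most $2m+\frac1n\deg G^-$. So $UH$ is computed within the bound.

Suppose finally that $\F$ is finite and has fewer elements than we need, which is $\Ot(n^2+mn+N)$ here and in Theorem \ref{main}. We work in an extension $\F'$ of logarithmic degree. It is defined by an irreducible polynomial over $\F_p$ of degree prime to $[\F:\F_p]$. Shoup's deterministic algorithm \cite{Sho} finds one in time $p^{1/2}$ times a polynomial in the degree and $\log p$. The list of $G$ may be given over $\F'$, provided that $G$ is rational over $\F$.

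By the {\em components} of a polynomial over $\F'$, written in the original coordinate, we mean its coordinates in a basis of $\F'$ over $\F$. The conditions of step (2) are defined over $\F$. So in step (3) we may replace $h_0$ by a non-zero component. Each component of $h_i$ then lies in $h_0\LL(G-a_i'D_x)$, where $a_i'$ is the index of $h_i$, and we give it this index.

Choose $x_1\in\F'$ which is not a root of $\Res_y(f,f_yh_0)$ and lies under no point of $G$. At $x_1$, both $(h_i)_{i\geq1}$ and $(y^j)$ are local bases of the direct image of $\mathcal O_{\tilde\chi}$. So the vectors $h_i(x_1)$ are independent. Order the components by decreasing index, and select greedily $n$ of them whose values at $x_1$ are independent. This costs $\Ot(n^\omega)$ operations.

A component of index $a$ is a combination of the $h_j$ with coefficients of degree at most $a_j'-a$. Conversely, each $h_j$ is a combination of its own components. So for every $a$, the components of index at least $a$ span at $x_1$ the same space as the $h_j$ with $a'_j\geq a$. The selected family therefore has the same indices as $(h_j)$. Its transition matrix is block triangular with constant diagonal blocks, and these are invertible. Hence it gives a presentation over $\F$.
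\end{proof}

It remains to reduce the cost of the multiplicities. For this we must add divisors whose lists overlap and are not factored. Presentations allow us to do so.

\begin{prop}\label{sum}
Let $(h_i)$ and $(h'_i)$ be presentations of $E$ and $E'$, all of formal degree at most $b$ in $x$, where $b\geq m$. With $\Ot(n^\omega b)$ operations one finds a single list which contains the supports of $E$, $E'$, $Z(h_0)$ and $Z(h_1)$, together with the coefficients of these four divisors.
\end{prop}

\begin{proof}
By Proposition \ref{dual}(c), the supports are contained in the list which Theorem \ref{zeros} gives for $u=h_0h_1h'_0h'_1$. Its size is $O(nb)$. Proposition \ref{jets}(a) gives the orders of the four factors. Then $\min_{i\geq1}Z(h_i)_P$ is read from the jets of $h_1,\ldots,h_n$ with $c_P=Z(h_1)_P$, and likewise for the $h'_i$. These jets are given by Proposition \ref{jets}(c), and the zero tests are made by Proposition \ref{tools}(b).
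\end{proof}

We arrive at our main result.

\begin{thm}\label{main}
Let $\F$ be any perfect field. Let $f\in\F[x,y]$ be absolutely irreducible, of degrees $m,n\geq1$, with $f_y\neq0$. Let $G$ be any rational divisor on $\tilde\chi$, given by a list of size $s$. There is a deterministic algorithm which computes, with
$$\Ot\bigl(n^{\omega-1}(mn+s)+\deg G^++n\deg G^-\bigr)$$
operations in $\F$, integers $a_1,\ldots,a_n$ and polynomials $h_0,\ldots,h_n\in\F[x,y]$ such that
$$\left\{\frac{x^jh_i}{h_0}\;\Big|\;1\leq i\leq n,\ 0\leq j\leq a_i\right\}$$
is a basis of $\LL(G)$. They form a presentation of $G$, and
$$\deg_xh_0\leq3m+\tfrac1n\deg G^+,\qquad\deg_xh_i\leq5m+\tfrac1n\deg G^-\quad(i\geq1).$$
\end{thm}

\begin{proof}
{\bf Reducing the divisor.} Write $G=\sum_{k=0}^L2^kG_k$, where $L=O(\log(N+2))$ and each $G_k$ has coefficients $0,\pm1$ on the list of $G$. Put $T_L=G_L$. Given a presentation $(h_i)$ of $T_{k+1}$ with first index $a$, put
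$$R=T_{k+1}+Z(h_1)-Z(h_0)=T_{k+1}+(h_1/h_0)-aD_x,\qquad T_k=G_k+2R.$$
The divisor $R$ is effective, and $\deg R\leq2mn$ by Proposition \ref{dual}(b). So $\deg T_k^++\deg T_k^-\leq s+4mn$.

Proposition \ref{basic} gives a presentation of $G_k$. Proposition \ref{sum} then gives a list for $T_k$, and Proposition \ref{basic} gives a presentation of $T_k$. All these divisors and presentations are rational over $\F$. The total cost is $\Ot(n^{\omega-1}(mn+s))$.

By induction, $T_0=G+(v)-rD_x$, where $r$ is a known integer and $v$ is a product of powers of the $L$ quotients $h_1/h_0$, with exponents at most $2^L$. Multiplying the split basis of $T_0$ by $v$ and adding $r$ to its indices, we obtain a split basis $(u_i,a_i)$ of $G$. We keep it as an unexpanded product.

{\bf Choosing the denominator.} Apply the same procedure to $-G^+$. Let $v^+$ be the first function obtained, and let $a^+$ be its index. We now put
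$$b=m-a^+,\qquad h_0=f_yv^+,\qquad h_i=h_0u_i.$$
By \eqref{kappa}, $h_0\in\LL(bD_x+(n-1)D_y-\A-G^+)$. Proposition \ref{poly} gives $h_0\in V_b$ and $h_i\in V_{b-a_i}$. The degree bounds follow from $a^+\geq-\frac1n\deg G^+-2m$ and $a_i\geq\frac1n\deg G-2m$.

{\bf Expanding the products.} The products involve $O(L+1)$ denominators, each of degree $O(m+s/n)$ in $x$. Their resultants with $f$ cost $\Ot(n(mn+s))$ operations. By multipoint evaluation we find as many elements $x_1$ as needed which are roots neither of these resultants nor of $f_n$. For small fields we take them in $\F'$.

At such an $x_1$ all the denominators are invertible modulo $f(x_1,y)$. So each $h_i(x_1,y)$ is obtained from the values of the factors with $\Ot(n)$ operations. We interpolate $h_0$ from $b+1$ points, and $h_1,\ldots,h_n$ from $O(m+\frac1n\deg G^-)$ points. Including the multipoint evaluation of the factors, this costs $\Ot(n(mn+s)+\deg G^++n\deg G^-)$.
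\end{proof}

\begin{nota}\label{limits}
$\;$
\begin{description}
\item[i)] A plane curve of degree $d$ has $m,n\leq d$. If $\deg G^->\deg G^+$, then $\LL(G)=0$. Otherwise $s\leq2\deg G^+$. This gives the bound $\Ot(d^{\omega-1}(d^2+\deg G^+))$ of the introduction.
\item[ii)] The space of differentials is $\Omega(G)=\LL((\eta)-G)\,\eta$. Propositions \ref{basic} and \ref{sum} give a list for $(n-2)D_y-\A-G$, and then a presentation of it. So a basis of $\Omega(G)$ costs $\Ot(n^{\omega-1}(mn+N))$ operations.
\item[iii)] The polynomials of the theorem have $O(n^2m+\deg G^++n\deg G^-)$ coefficients. The cost is softly linear in this size as soon as $\deg G^++n\deg G^-\geq n^{\omega-1}(mn+s)$, for instance for $G=lP$ with $P$ rational and $l\geq2n^\omega m$. One would like to replace $n^{\omega-1}$ by $n$ for all inputs, and we have not been able to do so. The local computations already meet that bound: $\omega$ enters only through operations with matrices of dimension about $n$.
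\end{description}
\end{nota}

\section{Fast computation of Weierstrass semigroups}

Let $P$ be a branch which is rational over $\F$, and let $\Gamma_P$ be its Weierstrass semigroup. In \cite{CF} the gaps are found by adding one linear condition at a time. We find them all together, by the divide and conquer scheme of Beckermann and Labahn \cite{BL} for Hermite-Pad\'e approximants.

Fix $l\geq0$ and compute a presentation $(h_i,a_i)$ of $lP$. Rewrite it with the local coordinate $X$ of $P$ in place of $x$. Put $c=Z(h_0)_P$ and compute the $(c+1)$-jets of $h_1,\ldots,h_n$ at $P$. By Propositions \ref{basic} and \ref{jets}, all this costs $\Ot(n^{\omega-1}(mn+l))$ operations.

The map $\sum v_i(X)t^i\mapsto\sum v_i(\tau^e)\tau^i$ preserves orders and turns multiplication by $X$ into multiplication by $\tau^e$. By Proposition \ref{dual}(c), the images of the $h_i$ are divisible by $\tau^{c-l}$. Let $\gamma_i$ be the quotients, which we know modulo $\tau^{l+1}$.

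Call $\lambda\in\F[X]^n$ {\em admissible} if $\deg\lambda_i\leq a_i$ for all $i$. Define its {\em order} as that of $\sum\lambda_i(\tau^e)\gamma_i$. The admissible vectors correspond to the functions $\sum\lambda_ih_i/h_0$ of $\LL(lP)$, and order $j\leq l$ means a pole of order $l-j$. So we must find the orders which occur.

\begin{prop}\label{orders}
Let $e\leq n$, integers $a_1,\ldots,a_n$ and series $\gamma_1,\ldots,\gamma_n$ modulo $\tau^\sigma$ be given. The orders less than $\sigma$ of the admissible vectors can be computed with $\Ot(n^{\omega-1}(\sigma+n))$ operations.
\end{prop}

\begin{proof}
Having order at least $\sigma'$ is a system of $e$ congruences modulo powers of $X$, of total degree $\sigma'$.

If $\sigma\leq n$, compute its Popov basis for $\sigma'=\sigma$. By (P3), we need only consider the admissible vectors with $\deg\lambda_i<\delta_i$. By (P2) they form a space of dimension at most $\sigma$. An echelon form of the series $\tau^{ej}\gamma_i\bmod\tau^\sigma$, for $j<\delta_i$ and $j\leq a_i$, gives the orders and a vector attaining each of them.

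If $\sigma>n$, put $\sigma'=\lceil\sigma/2\rceil$. Find recursively the orders less than $\sigma'$, and compute the Popov basis $U$ for $\sigma'$. By (P1), the admissible vectors of order at least $\sigma'$ are the $\lambda'U$ with $\deg\lambda'_k\leq-|U_k|$. So the remaining orders, decreased by $\sigma'$, are found recursively from the integers $-|U_k|$ and the series $\tau^{-\sigma'}U(\tau^e)\gamma\bmod\tau^{\sigma-\sigma'}$.

To compute these series, view $\gamma$ as an $n\times e$ matrix over $\F[X]$, truncated at $X^{\lceil\sigma/e\rceil}$, and put $r=\lceil\sigma/n\rceil$. Cut the columns of $U$ into slices of degree less than $r$. By (P2) there are $O(n)$ slices. Replace each row of $\gamma$ by its corresponding multiples by powers of $X^r$, truncated in the same way. Then cut the $e$ columns into $O(n)$ slices of degree less than $r$. This is the usual partial linearization (see \cite{Nei}), and it leaves one product of cost $\Ot(n^\omega r)$. The bound follows.
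\end{proof}

\begin{thm}\label{weier}
For every curve as in Theorem \ref{main} and every rational branch $P$, the semigroup $\Gamma_P$ can be computed deterministically with $\Ot(n^\omega m)$ operations.

Moreover, $\Ot(n^{\omega-2}(n+l)(mn+l))$ operations give, for all $j\in\Gamma_P$ with $j\leq l$, a function with pole divisor $jP$. In particular, functions for a system of generators of $\Gamma_P$ cost $\Ot(n^{\omega-1}m(n+g))$ operations.
\end{thm}

\begin{proof}
All the gaps are less than $2g\leq2mn$. So the first assertion follows from Proposition \ref{orders} with $l=2mn$ and $\sigma=l+1$.

To get the functions, we let the recursion return a vector for each order. At a call with $\sigma>n$, the vectors $\lambda'$ of the second half are multiplied by $U$. Only the admissible rows of $U$ take part in this product. The largest index never increases along the recursion, so all the admissible vectors have degree at most $l/n$. The call therefore costs $O(\sigma/n)$ products of $n\times n$ matrices of degree at most $l/n$. At the end we multiply at most $l+1$ vectors by the matrix of the $h_i$. Summing over the calls gives the bound.

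Finally, $\Gamma_P$ is generated by its elements up to $3g+1$.
\end{proof}

\section{Fast construction of AG codes}

Let $\F$ be finite. Let $D=P_1+\cdots+P_r$ be a sum of distinct rational branches outside the support of $G$, and assume $\deg G<r$. The values of a basis of $\LL(G)$ at the $P_j$ form a generator matrix of the code $C_L(D,G)$. This is also a parity check matrix of its dual $C_\Omega(D,G)$. The $P_j$ may be centred at singular points, and $h_0$ may vanish at them, so we evaluate by means of jets.

\begin{prop}
Put $k=\dim\LL(G)$. A generator matrix of $C_L(D,G)$ can be computed deterministically with $\Ot(n^{\omega-1}(mn+N+r)+kr)$ operations.
\end{prop}

\begin{proof}
Take the presentation of Theorem \ref{main}. At each $P=P_j$ compute the jets of $h_0,\ldots,h_n$ with $c_P=Z(h_0)_P+1$, using Proposition \ref{jets}. Since $G_P=0$, we have $Z(h_i)_P\geq Z(h_0)_P$. So only the last coefficient of each jet can be non-zero.

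The quotient of the last coefficients for $h_i$ and $h_0$ is the value of $h_i/h_0$ if $x(P)$ is finite. If $x(P)=\infty$, it is the value of $x^{a_i}h_i/h_0$, and the functions $x^jh_i/h_0$ with $j<a_i$ vanish at $P$. The matrix is then filled with at most $kr$ products.
\end{proof}

When $mn+N=O(r)$ and $k\geq n^{\omega-1}$, the cost is $\Ot(kr)$, which is softly linear in the size of the matrix. For a one-point code, Theorem \ref{weier} also provides the semigroup and the functions used in majority voting.

In conclusion, bases of $\LL(G)$ and Weierstrass semigroups can be computed on every plane curve over every perfect field, without randomness or factorization, with the exponent $(\omega+1)/2$ that was known for Riemann-Roch spaces of ordinary curves. Whether the factor $n^{\omega-2}$ due to linear algebra can be removed remains open.

\end{document}
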